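# A Short Proof of Convergence Guarantees for Misspecified Gaussian Process Means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian process models are often used with the wrong smoothness and the wrong likelihood. Wynne, Briol and Girolami bounded the resulting error of the posterior mean under four observation models. Their proofs rest on fractional sampling inequalities, band-limited interpolation, eigenvalue bounds for kernel matrices and posterior contraction theory. In this paper, we derive all four bounds from one elementary lemma on separated point sets, using only the extension and embedding theorems for Sobolev spaces. In particular, the sampling inequality is proved rather than quoted. The argument covers the full range of norms, smoothness parameters and designs, and removes two technical assumptions. We also identify three points where the printed statements need adjusting, and show by example that they are false otherwise.

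## 1 Introduction

Gaussian processes (GPs) are a standard tool for approximating a function from point evaluations, with uses in computer experiments, numerical integration and optimisation. The user must choose a kernel, which fixes the smoothness of the approximation, and a likelihood, which describes the noise. Neither choice is easy to verify, so it is important to have error bounds which remain valid when both are wrong.

Such bounds were given by Wynne, Briol and Girolami (2021), henceforth WBG. Their main results are their Theorems 1, 2, 4 and 7. These treat, in order, noiseless interpolation, regression with Gaussian noise, regression with arbitrary corruption, and interpolation of corrupted data. The proofs combine several substantial results from scattered data approximation and Bayesian nonparametrics.

We show that one fact can replace these results. After rescaling to the separation distance, the values of Sobolev functions on a point set form the space $\ell^2$, whatever the Sobolev order above $d/2$. We use this in three ways.

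- Applied to the difference between a function and its translate, it gives the sampling inequality.
- Applied to a data vector, it shows that the GP mean is stable under corruption.
- Applied to the high frequencies of a rough target, it shows that they act as a small corruption of the data. Misspecified smoothness thus reduces to a misspecified likelihood.

Theorem 1 below is a single deterministic inequality covering three of the four observation models. Theorem 2 covers Gaussian noise, and additionally needs only a mollifier and the trace of one matrix.

Section 2 fixes notation and states the textbook results we use. Section 3 describes the setting and earlier work. Section 4 gives the bounds and matches them with those of WBG. Section 5 records consequences for numerical methods and Section 6 concludes. The proofs are in Appendices A–C, and the counterexamples in Appendix D.

## 2 Background on Gaussian Process Means and Sobolev Spaces

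### 2.1 Interpolation and Regression

Let $k$ be a kernel on $\mathcal X\subset\mathbb R^d$, with reproducing kernel Hilbert space $\mathcal H_k$ and norm $\|\cdot\|_k$. For a finite set $X$, write $u_X$ for the vector of values of $u$ on $X$. Euclidean norms are denoted by $|\cdot|$.

Suppose we observe $f_X+\varepsilon$. Under a GP prior with mean $m$ and kernel $k$, and a Gaussian likelihood of variance $\sigma^2$, the posterior mean is
$$
R^m_{f,\sigma^2,\varepsilon}(x)=m(x)+k_{xX}(k_{XX}+\sigma^2I)^{-1}(f_X+\varepsilon-m_X).
$$
The case $\sigma=0$ is interpolation.

### 2.2 Sobolev Spaces

We write $H^t=W^t_2$. With the unitary Fourier transform,
$$
\|U\|_{H^t(\mathbb R^d)}^2=\int(1+|\xi|^2)^t|\hat U(\xi)|^2\,d\xi ,
$$
and $\|u\|_{H^t(\mathcal X)}$ is the infimum of this norm over extensions of $u$.

Errors are measured in $W^s_q(\mathcal X)$. For $s=j+\vartheta$ with $j$ an integer and $0<\vartheta<1$, its norm combines the $W^j_q$ norm with the seminorms
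$$
\Big(\iint_{\mathcal X\times\mathcal X}\frac{|D^\alpha u(x)-D^\alpha u(y)|^q}{|x-y|^{d+\vartheta q}}\,dx\,dy\Big)^{1/q},\qquad|\alpha|=j,
$$
or the $\vartheta$-Hölder seminorms if $q=\infty$. Put $\Lambda_{s,q}=(q\vartheta(1-\vartheta))^{1/q}$, with $\Lambda_{s,q}=1$ if $s$ is an integer or $q=\infty$.

Let $\gamma=2\vee q$ and, for $t>d/2$, let $t_0=t-d/2+d/\gamma$. As in WBG, set $t^*=t_0$ if $t,t_0\in\mathbb N$ and $2\le q<\infty$, and $t^*=\lceil t_0\rceil-1$ otherwise. Thus $t^*$ is always a nonnegative integer.

The proofs of Theorems 1 and 2 use two textbook results.

**Extension** (Stein, 1970, Chapter VI, Theorem 5). A bounded Lipschitz domain has a linear extension operator $\mathcal E$ which is bounded from $W^j_p(\mathcal X)$ to $W^j_p(\mathbb R^d)$ for all integers $j\ge0$ and all $p\in[1,\infty]$. It is then bounded from $H^t(\mathcal X)$ to $H^t(\mathbb R^d)$ uniformly over $0\le t\le J$, for each integer $J$. This follows by interpolating $U\mapsto\mathcal E(U|_{\mathcal X})$ between $L^2$ and $H^J$ (Bergh and Löfström, 1976, Theorem 5.4.1).

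**Embedding.** For $t>d/2$, $H^t(\mathbb R^d)$ embeds continuously in $W^{t^*}_\gamma(\mathbb R^d)$. For $\gamma<\infty$ see Bergh and Löfström (1976, Theorem 6.5.1). For $\gamma=\infty$ it follows from Fourier inversion and Cauchy–Schwarz.

## 3 Experimental Setting

### 3.1 The Experimental Design

A design $X\subset\mathcal X$ consists of $n\ge2$ distinct points. Its fill distance, separation radius and mesh ratio are
$$
h_X=\sup_{x\in\mathcal X}\min_{y\in X}|x-y|,\qquad q_X=\tfrac12\min_{x\ne y\in X}|x-y|,\qquad \rho_X=h_X/q_X .
$$
If $\mathcal X$ is connected then $\rho_X\ge1$, since otherwise the disjoint open balls $B(x,q_X)$, $x\in X$, would cover it. Designs with bounded mesh ratio are called quasi-uniform.

### 3.2 The Gaussian Process Model

With $n$ observations the model uses a mean $m(\theta_n)$, a kernel $k(\theta_n)$ and a noise level $\sigma_n\ge0$. We abbreviate its posterior mean to $R_n$. The kernel is *$\tau(\theta_n)$-smooth* if $\mathcal H_{k(\theta_n)}=H^{\tau(\theta_n)}(\mathcal X)$, with
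$$
C_l(\theta_n)\|u\|_{k(\theta_n)}\le\|u\|_{H^{\tau(\theta_n)}(\mathcal X)}\le C_u(\theta_n)\|u\|_{k(\theta_n)} .
$$
We call $a_n=C_u(\theta_n)$ the *amplitude*, and $\nu_n=\sigma_n/a_n$ the *relative noise level*.

Given $N$, let $\tau_k^-$ and $\tau_k^+$ be the infimum and supremum of $\tau(\theta_n)$ over $n\ge N$. Put $C_N=\sup_{n\ge N}C_u(\theta_n)/C_l(\theta_n)$ and $\Theta_N^*=\{\tau_k^-,\tau_k^+,C_N\}$. The hyperparameters may depend on the data, in which case all such extrema are also taken over the possible data.

### 3.3 Comparison to Related Literature

We keep the overall plan of WBG and of Wendland and Rieger (2005): a sampling inequality reduces the error to a smoothness term and a residual term. The difference lies in what is needed to carry it out.

| Input to the proof of WBG | Replacement here |
|---|---|
| Sampling inequality of Arcangéli et al. (2012) | Lemma 4, proved by translation and absorption |
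| Smallest eigenvalue bound (Wendland, 2005, Chapter 12) | Disjoint bumps, see (5) |
| Band-limited interpolants and the error bound of Narcowich et al. (2006) | A frequency cutoff which need not interpolate, see (6) |
| Posterior contraction (van der Vaart and van Zanten, 2011), metric entropy and small ball estimates (Li and Linde, 1999) | A mollifier and a trace bound, see Appendix C |

Band-limited interpolation also underlies the bounds of Teckentrup (2020), and remains the usual route to rough targets; see the account by Ehring et al. (2025). The closest alternative is due to Brownlee and Light (2004). For integer orders, they replace the target by a polynomial near each design point and then mollify, so that the data are preserved. We do not need to preserve the data. Related rates under random noise were obtained by Tuo et al. (2020) and Wang and Jing (2022).

The individual devices we use are known. Lemma 3(a) is an inequality of Plancherel–Pólya type. Bump interpolants are a familiar way to bound minimal norms (Rakhlin and Zhai, 2019; Karhadkar et al., 2026), and frequency splitting of rough targets appears in Yoon (2001). Lemma 4 adapts the oscillation method of irregular sampling theory (Führ and Gröchenig, 2007; Geller and Pesenson, 2011; Jaming and Malinnikova, 2016). The bias–variance calculation is classical for splines (Utreras, 1988). The trace we estimate is the effective dimension, which Pagliana et al. (2020) also bound by a low-rank projection; see also Janz et al. (2026). Our contribution is to combine these devices into a short proof of all four bounds.

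## 4 Convergence Guarantees for Gaussian Process Means

Throughout, put
$$
t_-=\tau_f\wedge\tau_k^-,\qquad \beta=(\tau_k^+-\tau_f)_+ .
$$
Well-specified smoothness is the case $\beta=0$, so each bound covers both smoothness regimes.

### 4.1 Convergence Guarantees with Arbitrary Corruption

**Assumption 1 (Domain).** $\mathcal X$ is bounded, open and connected, with Lipschitz boundary.

**Assumption 2 (Kernel Parameters).** For $n\ge N$, $k(\theta_n)$ is $\tau(\theta_n)$-smooth. Moreover $d/2<\tau_k^-\le\tau_k^+<\infty$ and $C_N<\infty$.

**Assumption 3 (Target and Mean).** For some $\tau_f>d/2$,
$$
M:=\|f\|_{H^{\tau_f}(\mathcal X)}+\sup_{n\ge N}\|m(\theta_n)\|_{H^{\tau_f}(\mathcal X)}<\infty .
$$

These follow from Assumptions 1, 2 and 4 of WBG.

**Theorem 1.** *Suppose Assumptions 1–3 hold and let $q\in[1,\infty]$. There is $C_0=C_0(\mathcal X,d,q,\tau_f,\Theta_N^*)$ such that, for all $s\in[0,t_-^*]$, $n\ge N$, designs $X$ with $h_X\le1$, $\sigma_n\ge0$ and $\varepsilon\in\mathbb R^n$,*
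$$
\begin{aligned}
\|f-R_n\|_{W^s_q(\mathcal X)}\le \frac{C_0}{\Lambda_{s,q}}\,h_X^{\frac d\gamma-s}\Big[&\Big(h_X^{t_--\frac d2}\rho_X^{\beta}+\nu_nq_X^{-\beta}\Big)M\\
&+\Big(1+\min\big\{\rho_X^{\tau_k^+-\frac d2},\ \nu_n^{-1}h_X^{\tau_k^--\frac d2}\big\}\Big)|\varepsilon|\Big],
\end{aligned}
$$
*where $\nu_n^{-1}=\infty$ if $\sigma_n=0$.*

Since $d/2-d/\gamma=d(1/2-1/q)_+$, three results of WBG are special cases.

- *Noiseless interpolation (WBG Theorem 1).* Take $\sigma_n=0$ and $\varepsilon=0$.
- *Misspecified regression likelihood (WBG Theorem 4).* Use the second entry of the minimum and take expectations. Section 4.3 discusses the distinction between $\nu_n$ and $\sigma_n$.
- *Misspecified interpolation likelihood (WBG Theorem 7).* Take $\sigma_n=0$, use $\rho_X\ge1$ and take expectations.

Assumptions 3 and 5 of WBG, which restrict the possible values of $\tau(\theta_n)$, are not needed.

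### 4.2 Convergence Guarantees for Regression with Gaussian Likelihood

For uncorrelated noise the bound can be improved. Let $C^{\tau_f}(\mathbb R^d)$ be the Hölder space of functions with bounded derivatives up to order $j=\lceil\tau_f\rceil-1$, those of order $j$ being $(\tau_f-j)$-Hölder.

**Assumption 4 (Amplitude).** $0<a^-\le a_n\le a^+<\infty$ for $n\ge N$.

**Assumption 5 (Hölder Regularity).** For $n\ge N$, $f-m(\theta_n)$ has an extension whose norms in $C^{\tau_f}(\mathbb R^d)$ and $H^{\tau_f}(\mathbb R^d)$ are at most $M'<\infty$.

**Theorem 2.** *Suppose Assumptions 1–4 hold, $\sigma_n=\sigma>0$ and $\mathbb E[\varepsilon\varepsilon^\top]\preceq\sigma^2I$. Let $q\in[1,\infty]$ and $\omega=\big(\frac12-\frac{\tau_f}{2\tau_k^+}\big)_+$. For all $s\in[0,t_-^*]$, $n\ge N$ and deterministic designs $X$ with $h_X\le1$,*
$$
\mathbb E\|f-R_n\|_{W^s_q(\mathcal X)}\le\frac{C_0}{\Lambda_{s,q}}\,h_X^{\frac d\gamma-s}\Big[h_X^{t_--\frac d2}\rho_X^\beta M+b_n+n^{\frac d{4\tau_k^-}}\Big],
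$$
*where $b_n=Mq_X^{-d\omega}$. Under Assumption 5 one may instead take $b_n=M'n^\omega$. Here $C_0=C_0(\mathcal X,d,q,\tau_f,\Theta_N^*,\sigma,a^\pm)$.*

With $\varepsilon\sim\mathcal N(0,\sigma^2I)$ and $b_n=M'n^\omega$, this is the bound of WBG Theorem 2, without its additional term $n^{1/2}h_X^{\tau_k^--d/2}$. Assumption 5 is unnecessary in two cases.

- *Well-specified smoothness.* Here $\omega=0$, so $b_n=M$.
- *Quasi-uniform designs.* Here $q_X^{-d}=O(n)$, because $n$ balls of radius $h_X$ cover $\mathcal X$.

### 4.3 Relation to the Printed Statements

Our statements differ from those printed in WBG at three points. None changes a rate. Appendix D shows that the printed version is false at each of them.

1. *The factor $\Lambda_{s,q}$.* WBG print the constant as $C_0\Lambda_{s,q}$. For fixed $s$ this is equivalent to ours. For $C_0$ to be independent of $s$, the factor must be moved to the denominator, in line with the normalisation of Arcangéli and Torrens (2011).

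2. *The amplitude.* Multiplying the kernel by a constant leaves $\Theta_N^*$ unchanged, but changes $R_n$ when $\sigma_n>0$. WBG Theorems 2 and 4 therefore need control of the amplitude. Theorem 1 displays this dependence through $\nu_n$. Under Assumption 4, which holds for any fixed kernel, $\nu_n$ can be replaced by $\sigma_n$ at the cost of a constant. In WBG Theorem 2, the lower bound on $a_n$ already follows from their small ball assumption.

3. *The prior mean.* WBG Theorem 2 assumes Hölder regularity of $f$ only, but its proof applies the resulting residual bound to $m(\theta_n)$ as well. Assumption 5 makes this explicit. For $m=0$ it is exactly their Assumption 7.

In particular, WBG Theorems 1 and 7 are recovered with no additional hypothesis.

## 5 Implications for Bayesian Numerical Methods

The applications in WBG use the main theorems only through $L^2$ and $L^\infty$ bounds, so they inherit the shorter proof. Consider quasi-uniform designs, for which $h_X\asymp n^{-1/d}$.

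In Bayesian quadrature against $p\in L^2(\mathcal X)$, the error is at most $\|p\|_{L^2}\|f-R_n\|_{L^2}$. Theorem 1 gives the rate $n^{-t_-/d}$ for noiseless interpolation. Theorem 2 gives the expected rate $n^{-\tau_f/(2\tau_f+d)}$ when $\tau_k^\pm=\tau_f+d/2$, now without Gaussianity or Hölder regularity.

In Bayesian optimisation, a maximiser $\hat x$ of $R_n$ over $\overline{\mathcal X}$ satisfies $\sup f-f(\hat x)\le2\|f-R_n\|_{L^\infty}$, as in Bull (2011). For noiseless interpolation, Theorem 1 gives the rate $n^{-t_-/d+1/2}$.

## 6 Conclusions

We have derived the convergence guarantees of WBG for all four observation models from the behaviour of Sobolev functions on separated sets. The kernel enters only through its norm equivalence, and all constants are uniform over a bounded range of orders. This is why no further restriction on the smoothness parameters is required, and why the hyperparameters may be learned from the noisy data.

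## Appendix A. Preliminary Results

We write $\lesssim$ for inequality up to a constant depending only on $\mathcal X,d,q,\tau_f$ and $\Theta_N^*$. In this appendix $t$ is any order in $[t_-,\tau_k^+]$. For $\delta>0$ define the rescaled norm
$$
\|U\|_{t,\delta}^2:=\|U(\delta\,\cdot)\|_{H^t(\mathbb R^d)}^2=\delta^{-d}\int(1+|\delta\xi|^2)^t|\hat U(\xi)|^2\,d\xi .
$$
A set is *$\delta$-separated* if its distinct points are at distance at least $\delta$.

**Lemma 3.** *Let $Y\subset\mathbb R^d$ be finite and $\delta$-separated.*

*(a) Every $U\in H^t(\mathbb R^d)$ satisfies $|U_Y|\lesssim\|U\|_{t,\delta}$.*

*(b) For every $c\in\mathbb R^Y$ there is $B\in C_c^\infty(\mathbb R^d)$ with $B_Y=c$ and $\|B\|_{t,\delta}\lesssim|c|$.*

**Proof.** By dilation we may take $\delta=1$.

(a) Let $G(x)=\int e^{ix\cdot\xi}(1+|\xi|^2)^{-t_-}d\xi$. Since $t_->d/2$, the function $(1+|\xi|^2)^{-t_-}$ and all its derivatives are integrable. Hence $|G(x)|\lesssim(1+|x|)^{-d-1}$. As $Y$ is $1$-separated, the symmetric matrix $(G(y-y'))_{y,y'\in Y}$ has absolute row sums $\lesssim1$, and so norm $\lesssim 1$. Fourier inversion and Cauchy–Schwarz give
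$$
\Big|\sum_yc_yU(y)\Big|^2\le\|U\|_{H^{t_-}}^2\sum_{y,y'}c_yc_{y'}G(y-y')\lesssim\|U\|_{H^t}^2|c|^2 .
$$
Take $c=U_Y$.

(b) Fix $\phi\in C_c^\infty(B(0,\frac12))$ with $\phi(0)=1$, and let $B=\sum_yc_y\phi(\cdot-y)$. The summands have disjoint supports, so they are orthogonal in $H^J$ for the integer $J=\lceil\tau_k^+\rceil$. Thus $\|B\|_{H^t}\le\|B\|_{H^J}=\|\phi\|_{H^J}|c|$. ∎

**Lemma 4 (Sampling inequality).** *Let $X\subset\mathcal X$ be finite with $h_X\le h\le1$. For $u\in H^t(\mathcal X)$ and $s\in[0,t_-^*]$,*
$$
\Lambda_{s,q}\,h^{s-d/\gamma}\|u\|_{W^s_q(\mathcal X)}\lesssim T:=h^{t-d/2}\|u\|_{H^t(\mathcal X)}+|u_X| .
$$

**Proof.** Let $U=\mathcal Eu$, and let $Y$ be a maximal $h$-separated subset of $X$. The balls of radius $2h$ about $Y$ cover $\mathcal X$. Using the $L^2$ bound for $\mathcal E$, and then Lemma 3(a) for $U(\cdot+z)-U$,
$$
h^{-d}\|U\|_{L^2(\mathbb R^d)}^2\lesssim h^{-d}\int_{|z|\le2h}\sum_{y\in Y}U(y+z)^2\,dz\lesssim|u_X|^2+\sup_{|z|\le2h}\|U(\cdot+z)-U\|_{t,h}^2 .\tag{1}
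$$
Put $r=h|\xi|$ and let $\eta\in(0,1)$. For $|z|\le 2h$ we have $|e^{iz\cdot\xi}-1|\le2\min(1,r)$. Considering $r\le\eta$ and $r>\eta$ separately gives
$$
|e^{iz\cdot\xi}-1|^2(1+r^2)^t\le 2^{t+2}\big(\eta^2+(r/\eta)^{2t}\big).
$$
The supremum in (1) is therefore
$$
\lesssim\eta^2h^{-d}\|U\|_{L^2}^2+\eta^{-2t}h^{2t-d}\|U\|_{H^t}^2 .
$$
Fix $\eta$ small enough that the first term is absorbed into the left side of (1). This gives $h^{-d/2}\|U\|_{L^2}\lesssim T$, and hence
$$
\|U\|_{t,h}\lesssim h^{-d/2}\|U\|_{L^2}+h^{t-d/2}\|U\|_{H^t}\lesssim T .
$$

It remains to change norms. The embedding theorem at order $t_-$, applied to $U(h\,\cdot)$, gives $h^{|\alpha|-d/\gamma}\|D^\alpha U\|_{L^\gamma}\lesssim T$ for $|\alpha|\le t_-^*$. Since $h\le1$, $q\le\gamma$ and $\mathcal X$ is bounded,
$$
\|u\|_{W^j_q(\mathcal X)}\lesssim h^{d/\gamma-j}\,T,\qquad j=0,1,\dots,t_-^* .\tag{2}
$$
This is the claim for integer $s$.

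If $s=j+\vartheta$ with $0<\vartheta<1$, then $j+1\le t_-^*$. By the extension theorem, (2) also holds for $U$ on $\mathbb R^d$. Using it at orders $j$ and $j+1$ gives, for $|\alpha|=j$,
$$
\|D^\alpha U(\cdot+z)-D^\alpha U\|_{L^q}\lesssim h^{d/\gamma-j}\,T\min(1,|z|/h).
$$
For $q=\infty$, use $\min(1,|z|/h)\le(|z|/h)^\vartheta$. For $q<\infty$, use
$$
\int_{\mathbb R^d}\frac{\min(1,|z|/h)^q}{|z|^{d+\vartheta q}}\,dz=|\mathbb S^{d-1}|\,h^{-\vartheta q}\Lambda_{s,q}^{-q} .
$$
In both cases the seminorm is $\lesssim\Lambda_{s,q}^{-1}h^{d/\gamma-s}T$. Together with (2) and $\Lambda_{s,q}\lesssim1$, this proves the claim. ∎

## Appendix B. Proof of Theorem 1

Fix $n$ and write $h=h_X$, $\rho=\rho_X$, $\nu=\nu_n$, $\tau=\tau(\theta_n)$ and $t=\tau_f\wedge\tau$. Recall that $q_X\le h\le1$.

The error $f-R_n$ is unchanged if we replace $(f,m)$ by $(f-m,0)$, and $(k,\sigma_n)$ by $(k/a_n^2,\nu)$. We may therefore assume
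$$
m=0,\qquad\|f\|_{H^t(\mathcal X)}\le M,\qquad\|u\|_{H^\tau(\mathcal X)}\le\|u\|_k\le C_N\|u\|_{H^\tau(\mathcal X)} .
$$

**Stability.** By Lemma 3(b), every data vector has an interpolant in $\mathcal H_k$, so $K=k_{XX}$ is invertible. Put
$$
Sy=k_{\cdot X}(K+\nu^2I)^{-1}y,\qquad A=K(K+\nu^2I)^{-1}.
$$
Then $R_n=S(f_X+\varepsilon)$, $(Sy)_X=Ay$ and $\|Sy\|_k^2=y^\top K(K+\nu^2I)^{-2}y$. Diagonalising $K$ gives
$$
|Ay|^2+\nu^2\|Sy\|_k^2=y^\top Ay\le|y|^2 .\tag{3}
$$
It also gives $\|Sy\|_k^2\le y^\top K^{-1}y$ and $|(I-A)y|^2\le\min\{|y|^2,\nu^2y^\top K^{-1}y\}$.

For $g\in\mathcal H_k$, the number $g_X^\top K^{-1}g_X$ is the squared norm of the projection of $g$ onto the span of $k(\cdot,x)$, $x\in X$. It is thus at most $\|g\|_k^2$, and so
$$
\|Sg_X\|_k\le\|g\|_k,\qquad|(I-A)f_X|\le|(f-g)_X|+\nu\|g\|_k .\tag{4}
$$
Apply the first inequality to the function $B$ of Lemma 3(b), with $\delta=q_X$ and $B_X=y$. Since $\|B\|_{H^\tau}\le q_X^{d/2-\tau}\|B\|_{\tau,q_X}$, we obtain
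$$
\|Sy\|_k\lesssim q_X^{d/2-\tau}|y|\qquad\text{for all }y\in\mathbb R^n.\tag{5}
$$

**Roughness as corruption.** Let $F=\mathcal Ef$. For $q_X\le\delta\le1$, define $g_\delta$ by $\hat g_\delta=\hat F\,\mathbf 1_{\{|\xi|\le1/\delta\}}$. On the retained frequencies $1+|\xi|^2\le2\delta^{-2}$, and on the others $1+|q_X\xi|^2\le2|\delta\xi|^2$. With Lemma 3(a), this gives
$$
\|g_\delta\|_k\lesssim\delta^{t-\tau}M,\qquad|(f-g_\delta)_X|\lesssim\|F-g_\delta\|_{t,q_X}\lesssim q_X^{-d/2}\delta^tM .\tag{6}
$$
Take $g=g_{q_X}$ and $e=(f-g)_X$. The data $f_X=g_X+e$ are then values of the smooth function $g$, corrupted by $e$. We have $\|f-g\|_{H^t(\mathcal X)}\lesssim M$ and, by (4)–(6),
$$
|e|\lesssim q_X^{t-d/2}M\le h^{t-d/2}M,\qquad\|g-Sf_X\|_k\le2\|g\|_k+\|Se\|_k\lesssim q_X^{t-\tau}M .
$$

**Conclusion.** Write
$$
f-R_n=(f-g)+(g-Sf_X)-S\varepsilon .
$$
On $X$, the functions $f-g$, $g-Sf_X$ and $S\varepsilon$ take the values $e$, $(I-A)f_X-e$ and $A\varepsilon$. Apply Lemma 4 at order $t$ to the first, and at order $\tau$ to the other two. Since $h^{\tau-d/2}q_X^{t-\tau}=h^{t-d/2}\rho^{\tau-t}$,
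$$
\begin{aligned}
\Lambda_{s,q}h^{s-d/\gamma}\|f-R_n\|_{W^s_q(\mathcal X)}\lesssim{}& h^{t-d/2}\rho^{\tau-t}M+|(I-A)f_X|\\
&+\big(h^{\tau-d/2}\|S\varepsilon\|_k+|A\varepsilon|\big).
\end{aligned}\tag{7}
$$
By (4) and (6), the second term is $\lesssim(h^{t-d/2}+\nu q_X^{t-\tau})M$. By (3) and (5), the bracket is
$$
\lesssim\big(1+\min\{\rho^{\tau-d/2},\nu^{-1}h^{\tau-d/2}\}\big)|\varepsilon| .
$$
Finally $t\ge t_-$, $\tau-t\le\beta$ and $\tau_k^-\le\tau\le\tau_k^+$. As $q_X\le h\le1\le\rho$, the theorem follows. ∎

## Appendix C. Proof of Theorem 2

We keep the notation of Appendix B and estimate the last two terms of (7) again. Constants may now depend on $\sigma$ and $a^\pm$. Note that $\nu_0:=\sigma/a^+\le\nu\le\sigma/a^-$.

**Bias.** If $\tau\le\tau_f$, take $g=f$ in (4) to get $|(I-A)f_X|\lesssim\|f\|_{H^{\tau_f}(\mathcal X)}\le b_n$. Suppose now that $\tau>\tau_f=t$. Taking $g=g_\delta$ with $\delta=q_X^{d/(2\tau)}\in[q_X,1]$ in (4) and (6) gives
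$$
|(I-A)f_X|\lesssim (q_X^{-d})^{\frac12-\frac t{2\tau}}M\le Mq_X^{-d\omega}.
$$

Under Assumption 5, let $F$ instead be the extension it provides. Fix a real Schwartz function $\psi$ of integral one, whose Fourier transform is compactly supported and constant near the origin. All its moments of positive order vanish. Put $g=F*\delta^{-d}\psi(\cdot/\delta)$ with $\delta=n^{-1/(2\tau)}$.

Taylor's formula gives $\|F-g\|_{L^\infty}\lesssim\delta^tM'$, and the support of $\hat\psi$ gives $\|g\|_k\lesssim\delta^{t-\tau}M'$. So by (4),
$$
|(I-A)f_X|\lesssim(n^{1/2}\delta^t+\delta^{t-\tau})M'=2n^{\frac12-\frac t{2\tau}}M'\le2M'n^\omega .
$$

**Variance.** By (3), the bracket in (7) is $\lesssim(\varepsilon^\top A\varepsilon)^{1/2}$. We first replace $A$ by a matrix independent of $\theta_n$. Let $k_0$ be the reproducing kernel of $H^{\tau_k^-}(\mathcal X)$, and $K_0$ its matrix on $X$. Since $\|u\|_{k_0}\le\|u\|_k$ and $c^\top Kc=\sup_{\|u\|_k\le1}(c^\top u_X)^2$, we have $K\preceq K_0$. Hence
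$$
A=I-(I+\nu^{-2}K)^{-1}\preceq I-(I+\nu_0^{-2}K_0)^{-1}=:A_0 .
$$
The matrix $A_0$ is deterministic, so Jensen's inequality gives $\mathbb E(\varepsilon^\top A\varepsilon)^{1/2}\le\sigma(\operatorname{tr}A_0)^{1/2}$.

Let $\delta=n^{-1/(2\tau_k^-)}$, and let $Z$ be a maximal $\delta$-separated subset of $\mathcal X$. Then $\#Z\lesssim\delta^{-d}$ and $h_Z\le\delta$. For $x_i\in X$, write $k_0(\cdot,x_i)=p_i+v_i$, where $p_i$ is the orthogonal projection onto the span of $k_0(\cdot,z)$, $z\in Z$. The function $v_i$ vanishes on $Z$, so Lemma 4 with $s=0$ and $q=\infty$ gives
$$
\|v_i\|_{k_0}^2=v_i(x_i)\lesssim\delta^{\tau_k^--d/2}\|v_i\|_{k_0}.
$$
Let $P$ and $V$ be the Gram matrices of the $p_i$ and the $v_i$. Then
$$
K_0=P+V,\qquad\operatorname{rank}P\lesssim\delta^{-d},\qquad\operatorname{tr}V\lesssim n\delta^{2\tau_k^--d}=\delta^{-d}.
$$
Compute $\operatorname{tr}A_0$ in an orthonormal eigenbasis of $P$. Use $A_0\preceq I$ on the range of $P$, and $A_0\preceq\nu_0^{-2}K_0$ on its kernel. This yields
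$$
\operatorname{tr}A_0\le\operatorname{rank}P+\nu_0^{-2}\operatorname{tr}V\lesssim n^{d/(2\tau_k^-)} .
$$
Taking expectations in (7) completes the proof. ∎

## Appendix D. The Adjustments in Section 4.3

This appendix is not used in the proofs above. Implied constants in the examples are independent of $n$.

**The factor $\Lambda_{s,q}$.** Take $q<\infty$ and $t_-^*\ge1$, and fix a design and a target with $f\ne R_n$. As $s\downarrow0$, a bound with constant $C_0\Lambda_{s,q}$ tends to zero. The error stays at least $\|f-R_n\|_{L^q}>0$.

**The amplitude.** Take $\mathcal X=(0,1)$, equispaced points, $\sigma_n=1$, $m=0$, $\tau_f=1$, $s=0$ and $q=2$. The kernels $c_n(1+x\wedge x')$, $c_n>0$, are $1$-smooth, and $\Theta_N^*$ does not depend on $(c_n)$.

- Let $f=1$ and $\varepsilon=0$. If $c_n\to0$ fast enough, then $R_n\to0$ in $L^2$. The printed bound of WBG Theorem 4 is $O(n^{-1/2})$.
- Let $f=0$ and $\varepsilon\sim\mathcal N(0,I)$. If $c_n\to\infty$ fast enough, then $R_n$ approaches the piecewise linear interpolant of $\varepsilon$, whose $L^2$ norm is $\gtrsim n^{-1/2}|\varepsilon|$. The expected error stays bounded away from zero. The printed bound of WBG Theorem 2 is $O(n^{-1/4})$.

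We also check that Assumption 6 of WBG bounds $a_n$ from below. It states that $\mathbb P(\|W\|_\infty\le c)\le e^{-\alpha_N}$ for $W\sim\mathcal{GP}(0,k(\theta_n))$, with fixed $c,\alpha_N>0$. The space $H^{\tau_k^-}$ embeds in $C^\zeta$ for some $\zeta\in(0,1)$. By the reproducing property,
$$
\mathbb EW(x)^2\lesssim a_n^2,\qquad\mathbb E(W(x)-W(x'))^2\lesssim a_n^2|x-x'|^{2\zeta}.
$$
Dudley's (1967) bound for Gaussian suprema gives $\mathbb E\|W\|_\infty\lesssim a_n$. Markov's inequality then gives $a_n\gtrsim c(1-e^{-\alpha_N})$.

**The prior mean.** Take $\mathcal X=(-1,1)$, the reproducing kernel of $H^2(\mathcal X)$, $\sigma=1$, $\tau_f=1$ and $f=0$. For even $n$ let $r=n^{-1/3}$. Place $n/2$ equispaced points in $[-r,r]$ and spread the rest evenly outside it, so that $h_X\asymp n^{-1}$ and $\rho_X\asymp n^{1/3}$.

Fix $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and put $w_\ell(x)=r^{-1/2}x\chi(x/\ell)$. The means $m(\theta_n)=-w_r$ are bounded in $H^1$. All printed hypotheses of WBG Theorem 2 hold, and it asserts an expected $L^2$ error of $O(n^{-1/4})$.

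We have $\mathbb E(f-R_n)=w_r-u$, where $u$ minimises $\Phi(u)=|(u-w_r)_X|^2+\|u\|_{H^2}^2$. For $\ell=n^{-1/4}$, the function $w_\ell$ agrees with $w_r$ on $[-r,r]$, and so
$$
\Phi(u)\le\Phi(w_\ell)\lesssim r^{-1}(n\ell^3+\ell^{-1})\asymp n^{7/12}=o(nr).
$$
There are $\asymp n$ design points in $[r/2,r]$, and $w_r\ge r^{1/2}/2$ at each. For large $n$, therefore, $u\ge r^{1/2}/4$ at one of them. Similarly $u\le0$ somewhere in $[-r,-r/2]$. Thus $\|u'\|_\infty\gtrsim r^{-1/2}=n^{1/6}$.

The Gagliardo–Nirenberg inequality $\|u'\|_\infty^4\lesssim\|u\|_{L^2}\|u\|_{H^2}^3$ now gives $\|u\|_{L^2}\gtrsim n^{2/3-7/8}=n^{-5/24}$. Since $\|w_r\|_{L^2}\lesssim n^{-1/3}$, Jensen's inequality yields
$$
\mathbb E\|f-R_n\|_{L^2}\ge\|w_r-u\|_{L^2}\gtrsim n^{-5/24},
$$
which is not $O(n^{-1/4})$. Taking $f=w_r$ and $m=0$ instead shows that the constant cannot depend on $f$ through its Sobolev norm alone.
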